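\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fk}{\mathcal{F}_{\le k}}

\title{The chromatic number of the $k$-Farey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Farey graph, chromatic number, curves on the torus, frieze with coefficients, horoball packing}
\subjclass[2020]{05C15, 11B57, 52C15, 57K20}

\begin{document}

\begin{abstract}
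The $k$-Farey graph has the essential simple closed curves on the torus as vertices, two of them being adjacent if they intersect at most $k$ times. Agol coloured it with $P+1$ colours, where $P$ is the least prime greater than $k$, whereas its cliques have at most $k+6$ vertices. We prove that Agol's colouring is optimal whenever $k$ is large and $P-k\le k^{1/18}$. This determines the chromatic number for almost all $k$, and for all large $k$ under Cram\'er's conjecture. It also shows that the chromatic number exceeds the clique number by an unbounded amount. The proof makes quantitative the obstruction found by Cuntz and Holm for subpolygons of Conway-Coxeter friezes.
\end{abstract}

\maketitle

\section{Introduction}

The isotopy classes of essential simple closed curves on the torus correspond to the elements of $\QQ\cup\{\infty\}$, and the curves $a/b$ and $a'/b'$ meet in $|ab'-a'b|$ points. Joining two curves when they meet once gives the Farey graph. Joining them when they meet at most $k$ times gives the \emph{$k$-Farey graph} $\Fk$, studied by Gaster, Lopez, Rexer, Riell and Xiao \cite{GLRRX}. Let $P(k)$ be the least prime greater than $k$. Agol observed that reduction modulo $P(k)$ is a proper colouring of $\Fk$, see \cite{ABG,GLRRX}. The clique number $\omega$ and the chromatic number $\chi$ therefore satisfy
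\[ k+2\le\omega(\Fk)\le\chi(\Fk)\le P(k)+1 .\]
The last three numbers agree if $P(k)-k\le2$, and also if $P(k)-k=3$ and $P(k)\equiv11\pmod{12}$, see \cite{GLRRX}. The natural problem is to determine $\omega$ and $\chi$ for the other values of $k$.

For the clique number this has been done. Aougab and Gaster \cite{AG} proved that $\omega(\Fk)\le k+O(\sqrt k\log k)$. Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg \cite{BFKKS} then computed it for every $k$, and found that it never exceeds $k+6$. So cliques can certify Agol's colouring only for a set of $k$ of density zero. As far as we know, no other lower bound for the chromatic number was available, and $\chi(\Fk)=k+O(1)$ had not been ruled out.

We show that the chromatic number is governed by the primes.

\begin{Theorem*}
For all sufficiently large $k$ we have
\[ \chi(\Fk)\ \ge\ 1+\min\{P(k),\,k+k^{1/18}\}. \]
In particular, $\chi(\Fk)=P(k)+1$ if $k$ is large and $P(k)-k\le k^{1/18}$.
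\end{Theorem*}

Together with a theorem of Jia on primes in short intervals, this has the following consequences.

\begin{Corollary*}
\begin{enumerate}
\item We have $\chi(\Fk)=P(k)+1$ for all $k$ outside a set of density zero.
\item If Cram\'er's conjecture $P(k)-k=O(\log^2k)$ holds, then $\chi(\Fk)=P(k)+1$ for all but finitely many $k$.
\item The difference $\chi(\Fk)-\omega(\Fk)$ tends to infinity along a set of $k$ of density one.
\end{enumerate}
\end{Corollary*}

We do not determine $\chi(\Fk)$ for every $k$. Small $k$ are not covered, and neither are those followed by a prime gap longer than $k^{1/18}$. Some restriction of the second kind is to be expected, since the formula for all large $k$ would imply an open case of Oppermann's conjecture (Example \ref{ex:oppermann}).

The arithmetic idea comes from frieze patterns. Cuntz and Holm \cite{CH} characterized the subpolygons of Conway-Coxeter friezes. They attach one vertex at a time by means of Ptolemy relations, and they identify the obstruction as a $(p+1)$-gon all of whose labels have the same positive $p$-valuation. Their basic example is a fan multiplied by $p$. Cuntz \cite{Cu} explained the number $p+1$ as the size of the projective line over $\mathbb F_p$. We prove that in an economical colouring of $\Fk$, a typical colour class looks locally like $q$ times a Conway-Coxeter frieze, for an integer $q$ slightly larger than $k$. Each prime factor of $q$ then forces the class to leave this pattern, and we estimate what this costs. For composite $q$ the cost is too high.

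Section \ref{sec:gaps} contains the definitions and the obstruction, and Section \ref{sec:main} the main result with its corollary. In Section \ref{sec:packing} we prove a sharp packing inequality, which measures the cost. The main result is proved in Section \ref{sec:proof}, and Section \ref{sec:example} illustrates the last step of the proof.

\section{Colour classes as friezes with coefficients}\label{sec:gaps}

We write rational numbers in lowest terms, $u=a/b$ with $b\ge1$, and put $\infty=1/0$. The primitive vector $(a,b)$ is denoted by $\hat u$.

\begin{Definition}
The \emph{label} of two elements $u=a/b$ and $u'=a'/b'$ of $\QQ\cup\{\infty\}$ is $c(u,u')=|ab'-a'b|$. The graph $\Fk$ has vertex set $\QQ\cup\{\infty\}$, and distinct vertices $u,u'$ are adjacent if $c(u,u')\le k$.
\end{Definition}

Throughout the paper we put $K=k+1$. A set is called \emph{separated} if any two distinct elements have label at least $K$. Thus colour classes are separated.

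\begin{Remark}
Labels satisfy the Ptolemy relations, so a finite set of vertices is a frieze with coefficients. It lies in a polygon of the Farey tessellation, and hence is a subpolygon of a Conway-Coxeter frieze. The necessary conditions of \cite[Theorem 3.2]{CH} therefore apply to colour classes. We shall use them in the form of Lemma \ref{lem:fan} below.
\end{Remark}

\begin{Proposition}[Agol's argument]\label{prop:agol}
For every integer $q>k$ we have $\chi(\Fk)\le|\PP^1(\ZZ/q\ZZ)|$. In particular, $\chi(\Fk)\le P(k)+1$.
\end{Proposition}

\begin{proof}
If distinct vertices have the same image in $\PP^1(\ZZ/q\ZZ)$, their label is a positive multiple of $q$.
\end{proof}

We recall the standard facts on \emph{Farey intervals}. These arise from $[0/1,1/1]$ by repeatedly cutting an interval $I=[r_1/d_1,r_2/d_2]$ into two \emph{halves} at its mediant $(r_1+r_2)/(d_1+d_2)$. The denominators $d_1,d_2$ are coprime, and $I$ has length $|I|=1/(d_1d_2)$. A reduced fraction $r/d$ in the interior of $I$ has coprime positive \emph{coordinates} $(m,n)$, defined by $(r,d)=m(r_1,d_1)+n(r_2,d_2)$. It is the mediant if $m=n=1$. If $m>n$, it lies in the left half, with coordinates $(m-n,n)$. If $m<n$, it lies in the right half, with coordinates $(m,n-m)$. For $B\ge1$, the Farey intervals with $d_1,d_2\le B<d_1+d_2$ tile $[0,1]$. We call them the intervals \emph{of order $B$}.

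\begin{Definition}\label{def:gap}
A \emph{block} is a finite separated subset of $\QQ$, with at least two elements, in which the least and the greatest element are the only integers. Their difference is the \emph{length} of the block, and the remaining elements are called \emph{inner}.

The \emph{gaps} of a block form a binary tree, whose root is the pair of the two integers. Let $e=(u_1,u_2)$ be a gap. If no element of the block lies strictly between $u_1$ and $u_2$, then $e$ is \emph{empty} and has no children. Otherwise, among these elements let $u$ be the leftmost one with least denominator. We call $u$ the \emph{apex} of $e$, and the children of $e$ are $e'=(u_1,u)$ and $e''=(u,u_2)$.
\end{Definition}

Each inner element is the apex of exactly one gap. We attach a Farey interval $I(e)$ to each gap $e$ by assigning $[0,1]$ to the root, and the left and right halves of $I(e)$ to $e'$ and $e''$.

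For a gap $e$ we use the following notation. The denominators of $u_1,u_2,u$ are $b_1,b_2,b$, with $b=\infty$ if $e$ is empty, and
\[ \lambda=c(u_1,u_2),\qquad s=b_1+b_2,\qquad b_-=\min(b_1,b_2),\qquad b_+=\max(b_1,b_2). \]
We write $\lambda(e)$ and $s(e)$ when necessary. By construction $b\ge b_+$. The gap is \emph{late} if $b>s$ and \emph{early} if $b<s$. In particular, empty gaps are late. We also put
\[ \sigma(e)=\frac{\lambda-K}{b_1b_2}=u_2-u_1-\frac K{b_1b_2}\ge0,\qquad \tau(e)=\frac{K(s-b)}{b\,b_1b_2}, \]
where $\tau$ is defined for non-empty gaps only. For these we have
\begin{equation}\label{eq:slack}
\sigma(e)=\sigma(e')+\sigma(e'')+\tau(e).
\end{equation}

The next lemma says that there is only one economical way to attach a vertex to a gap with small label.

\begin{Lemma}\label{lem:exact}
Let $e$ be a gap with $\lambda-K<b_-$ and $s(\lambda-K)<K$. If $e$ is not late, then $\hat u=\hat u_1+\hat u_2$, and both children of $e$ have label $\lambda$.
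\end{Lemma}

\begin{proof}
Let $\lambda',\lambda''\ge K$ be the labels of $e',e''$. The Ptolemy relation for $u_1,u,u_2,\infty$ reads $\lambda b=\lambda''b_1+\lambda'b_2$. Hence $b\ge Ks/\lambda>s-1$, and so $b=s$. Therefore $\hat u=\hat u_1+\hat u_2+(j,0)$ for some $j\in\ZZ$. This gives $\lambda'=\lambda+jb_1$ and $\lambda''=\lambda-jb_2$. Since $\lambda-b_-<K$, we must have $j=0$.
\end{proof}

Repeating this step along a fan leads to the obstruction of \cite{CH}.

\begin{Lemma}\label{lem:fan}
Let $e$ be a gap with $\lambda-K<b_-$, and let $p$ be a prime divisor of $\lambda$ with $pb_+(\lambda-K)<K$. Then there is a late gap $f$, equal to $e$ or descending from it, with $s(f)\le pb_+$.
\end{Lemma}

\begin{proof}
Modulo $p$, the vectors $\hat u_1$ and $\hat u_2$ are non-zero and proportional. So $p$ divides $\hat u_1+j\hat u_2$ for some $1\le j\le p-1$. If there is no such gap $f$, then Lemma \ref{lem:exact} shows successively that $\hat u_1+\hat u_2,\dots,\hat u_1+j\hat u_2$ are the vectors of elements of the block. But the last one is not primitive.
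\end{proof}

\section{The chromatic number}\label{sec:main}

Our main result already holds for a finite subgraph.

\begin{Theorem}\label{thm:main}
Let $k$ be sufficiently large. Then every proper colouring of the subgraph of $\Fk$ induced by $\infty$ and the fractions in $[0,k^3]$ with denominator at most $k$ uses at least $1+\min\{P(k),k+k^{1/18}\}$ colours.
\end{Theorem}

With Proposition \ref{prop:agol}, this gives the Theorem of the introduction. The Corollary follows from it and from two published results.

\begin{proof}[Proof of the Corollary]
Jia \cite{Jia} proved that, for each $\varepsilon>0$, the interval $[n,n+n^{1/20+\varepsilon}]$ contains a prime for all but $o(X)$ integers $n\in[X,2X]$. As $1/20<1/18$, this gives (1). Part (2) is immediate. By \cite{BFKKS} we have $\omega(\Fk)\le k+6$, so for large $k$
\[ \chi(\Fk)-\omega(\Fk)\ge\min\{P(k)-k,\,k^{1/18}\}-5 .\]
The primes have density zero, so $P(k)-k$ tends to infinity along a set of density one. This gives (3).
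\end{proof}

\begin{Example}\label{ex:oppermann}
Let $p$ be a prime and $k=p^2-1$. Proposition \ref{prop:agol} with $q=p^2$ gives $\chi(\Fk)\le p^2+p$. If $\chi(\Fk)=P(k)+1$, then there is a prime between $p^2$ and $p^2+p$. This is predicted by Oppermann's conjecture, but to our knowledge it is open even under the Riemann hypothesis.
\end{Example}

\section{A packing inequality}\label{sec:packing}

A separated set gives a packing of the hyperbolic plane by horoballs, namely by the Ford circles enlarged by the factor $K$. For packings invariant under a lattice there is a sharp density bound, see B\"or\"oczky \cite{Bo}. A colour class need not have any symmetry, so we prove a weighted inequality instead. It includes a penalty for each late or early gap.

\begin{Definition}
The \emph{penalty} of a gap $e$ is
\[ \kappa(e)=1-\frac sb\quad\text{if } b\ge s,\qquad \kappa(e)=\frac{(s-b)(b-b_+)}{b_1b_2}\quad\text{if } b<s .\]
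\end{Definition}

An empty gap has penalty $1$. Since denominators are integers,
\begin{equation}\label{eq:late}
\kappa(e)\ge\frac1{s+1}\ge\frac1{2s}\qquad\text{for every late gap } e .
\end{equation}
Our weight is $W(y)=1/(e^y-1)$. The Lambert series of Euler's function is $\sum_{b\ge1}\varphi(b)W(tb)=W(t)(1+W(t))$, and so
\begin{equation}\label{eq:lambert}
\sum_{b\ge2}\varphi(b)W(tb)=W(t)^2\qquad(t>0).
\end{equation}

\begin{Proposition}\label{prop:packing}
For every block of length $g$ and every $t>0$ we have
\[ \sum_{a/b\ \mathrm{inner}}W(tb)+\frac1{64}\sum_{s(e)\le1/t}\kappa(e)\ \le\ W(t)^2+\frac{g-K}{Kt^2}, \]
where $e$ runs through the gaps of the block.
\end{Proposition}

By \eqref{eq:lambert}, the term $W(t)^2$ is the weight of the full Farey pattern.

\begin{proof}
We use the functions
\[ h(y)=W(y)+\frac12-\frac1y=\frac12\coth\frac y2-\frac1y,\qquad \rho(y)=-y^2W'(y)=\Big(\frac{y/2}{\sinh(y/2)}\Big)^2 .\]
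We have $h>0$ and $\rho'=-2h\rho$, so $\rho$ decreases from $\rho(0)=1$. On $(0,1]$ we have $h(y)\ge y/12-y^3/720\ge y/13$ and $\rho(y)\ge0.9$, and hence $-\rho'(y)\ge y/8$.

For a gap $e$, let $y_1,y_2,y,y_s,y_+$ be the numbers $b_1,b_2,b,s,b_+$ multiplied by $t$. Put
\[ A=1+W(y_1)+W(y_2),\qquad \alpha=\frac1{y_1}+\frac1{y_2}. \]
Direct computation gives
\[ W(y_1)W(y_2)=A\,W(y_s),\qquad A-\alpha=h(y_1)+h(y_2),\qquad \frac{\tau(e)}{Kt^2}=\alpha\Big(\frac1y-\frac1{y_s}\Big). \]
Define
\[ V(e)=W(y_1)W(y_2)+\rho(y_+)\frac{\sigma(e)}{Kt^2}. \]
Let $\Delta(e)=V(e)$ if $e$ is empty, and otherwise let
\begin{align*}
\Delta(e)&=V(e)-W(y)-V(e')-V(e'')\\
&=A\big(W(y_s)-W(y)\big)+\frac{\rho(y_+)\sigma(e)-\rho(y)\big(\sigma(e')+\sigma(e'')\big)}{Kt^2}.
\end{align*}
Summing over the tree, the value of $V$ at the root equals $\sum_{\mathrm{inner}}W(tb)+\sum_e\Delta(e)$. This value is at most $W(t)^2+(g-K)/(Kt^2)$. It remains to show that $\Delta(e)\ge0$ always, and that $\Delta(e)\ge\kappa(e)/64$ if $y_s\le1$.

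\smallskip
\emph{Case 1: $b\ge s$.} Suppose that $e$ is not empty. Eliminating $\sigma(e')+\sigma(e'')$ by \eqref{eq:slack}, and using $\rho(y_+)\ge\rho(y)$, we obtain
\[ \Delta(e)\ge A\big(W(y_s)-W(y)\big)-\alpha\rho(y)\Big(\frac1{y_s}-\frac1y\Big). \]
Moreover, $W(y_s)-W(y)=\int_{y_s}^y\rho(z)z^{-2}\,dz\ge\rho(y)(1/y_s-1/y)$. Therefore
\[ \Delta(e)\ge(A-\alpha)\big(W(y_s)-W(y)\big)\ge0 .\]
This also holds for empty $e$, with $W(\infty)=0$. The function $zW(z)$ is decreasing, so $W(y_s)-W(y)\ge W(y_s)\kappa(e)$. If $y_s\le1$, then $A-\alpha\ge y_s/13$ and $y_sW(y_s)>1/2$. Hence $\Delta(e)\ge\kappa(e)/26$.

\smallskip
\emph{Case 2: $b<s$.} This time we eliminate $\sigma(e)$ by \eqref{eq:slack}. We obtain $\Delta(e)\ge\phi(1/y)$, where
\[ \phi(\xi)=\alpha\rho(y_+)\Big(\xi-\frac1{y_s}\Big)-A\big(W(1/\xi)-W(y_s)\big),\qquad \frac1{y_s}\le\xi\le\frac1{y_+}. \]
Clearly $\phi(1/y_s)=0$. At $\xi=1/y_+$ both terms are equal to $W(y_+)(1+W(y_+))$, so $\phi(1/y_+)=0$ as well. With $z=1/\xi$ we have $\phi''(\xi)=Az^2\rho'(z)<0$. Thus $\phi\ge0$. If $y_s\le1$, then $\phi''\le-\alpha y_+^3/8$, and so
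\[ \phi(1/y)\ge\frac{\alpha y_+^3}{16}\Big(\frac1{y_+}-\frac1y\Big)\Big(\frac1y-\frac1{y_s}\Big)=\frac{y_+^2}{16y^2}\,\kappa(e)\ge\frac{\kappa(e)}{64}.\qedhere \]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Throughout this section $k$ is large, all implied constants are absolute, and
\[ C=k^{1/18},\qquad B=C^2\log^3k,\qquad R=k^3 .\]
Suppose that the subgraph in Theorem \ref{thm:main} has a proper colouring with $N+1$ colours, where $N<\min\{P(k),k+C\}$. The clique $\{\infty,0,1,\dots,k\}$ shows that $N\ge K$. So the interval $[K,N]$ contains fewer than $C$ integers, and all of them are composite.

We first show that many gaps have a label in $[K,N]$. We then show that few do, treating small and large prime factors separately.

\subsection{The total penalty}

The vertex $\infty$ is adjacent to all other vertices of the subgraph, so these use at most $N$ colours. To each of the $N$ colour classes we add the two integers $-K$ and $R+K$. The classes remain separated. Cutting each class at its integers, we obtain $M=R+1+N$ blocks, of total length $N(R+2K)$. Since $R=k^3$, their lengths $g$ satisfy
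\begin{equation}\label{eq:length}
\sum g\le\Big(N+\frac14\Big)M,\qquad\text{and hence}\qquad\sum(g-K)\le CM .
\end{equation}
Each fraction in $(0,R)$ with denominator between $2$ and $k$ is an inner element of exactly one block. From now on, sums over gaps include the gaps of all $M$ blocks.

\begin{Lemma}\label{lem:budget}
For $1\le X\le k^{2/3}$ we have
\[ \sum_{s(e)\le X}\kappa(e)\ll\frac{CRX^2}K,\qquad \sum_{s(e)\le X}\frac{\kappa(e)}{s(e)}\ll\frac{CRX}K,\qquad \sum_{s(e)\le X}\frac{\kappa(e)}{s(e)^2}\ll\frac{CR\log k}K .\]
The number of late gaps with $s(e)\le X$ is $O(CRX^3/K)$.
\end{Lemma}

\begin{proof}
We add up Proposition \ref{prop:packing} over all blocks, with $t=1/X$. By \eqref{eq:lambert}, the inner elements have total weight
\[ R\sum_{2\le b\le k}\varphi(b)W(tb)\ge R\,W(t)^2-\frac RK ,\]
because the omitted tail is $O(k^2\exp(-k^{1/3}))$. Using \eqref{eq:length} and $W(t)\le X$ we get
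\[ \frac1{64}\sum_{s(e)\le X}\kappa(e)\le(M-R)X^2+\frac RK+\frac{CMX^2}K\ll\frac{CRX^2}K .\]
The other two sums are bounded by splitting into dyadic ranges of $s(e)$. The last claim follows from \eqref{eq:late}.
\end{proof}

\subsection{Gaps with composite label}

Call a block \emph{regular} if its length satisfies $g-K<K/B^3$ and it has no late gap with $s\le B$. By \eqref{eq:length} and Lemma \ref{lem:budget}, only $O(CRB^3/K)=o(R/C)$ blocks are not regular.

In a regular block, every Farey interval $I$ with denominators at most $B$ equals $I(e)$ for a gap $e$ with the same denominators. We check this by descending from the root. Suppose that $s(e)\le B$ and that $b=s$ holds for all proper ancestors of $e$. Then $\sigma(e)\le g-K<K/B^3$ by \eqref{eq:slack}. An early gap would have $\sigma(e)\ge\tau(e)\ge K/B^3$, so $e$ is not early. It is not late either, so $b=s$ holds for $e$ too.

Adding up the lengths of the gaps which belong to intervals of order $B$, we find for each regular block that
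\begin{equation}\label{eq:mean}
g=\sum_{I(e)\text{ of order }B}\lambda(e)\,|I(e)|,\qquad\text{where}\quad\sum_{I(e)\text{ of order }B}|I(e)|=1 .
\end{equation}

\begin{Definition}
A gap $e$ of a regular block is \emph{bad} if $I(e)$ has order $B$, both its denominators are at least $C$, and $\lambda(e)\le N$. In this case $p(e)$ denotes the least prime factor of $\lambda(e)$.
\end{Definition}

Since $\lambda(e)$ is composite, $p(e)\le\sqrt N$. Fewer than $C$ different primes occur as $p(e)$.

\begin{Proposition}\label{prop:many}
We have $\sum_{e\ \mathrm{bad}}|I(e)|\ge R/(2C)$.
\end{Proposition}

\begin{proof}
There are at most $2d$ fractions with denominator $d$ in $[0,1]$. If $d<C$, each is an endpoint of at most two intervals of order $B$, and these have length at most $2/(dB)$. So the intervals of order $B$ with a denominator less than $C$ have total length $O(C/B)=o(1/C)$.

Let $\Phi$ be the number of blocks that are not regular, plus the sum of $|I(e)|$ over the gaps in \eqref{eq:mean} with $\lambda(e)\le N$. All labels and all lengths of blocks are at least $K>N+1-C$. Hence \eqref{eq:mean} gives
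\[ \sum g\ge(N+1)M-C\Phi .\]
By \eqref{eq:length} we obtain $\Phi\ge3M/(4C)$. Everything counted in $\Phi$, apart from the bad gaps, contributes $o(R/C)$.
\end{proof}

\subsection{Small prime factors}

\begin{Proposition}\label{prop:small}
The sum of $|I(e)|$ over the bad gaps with $p(e)\le2B^2$ is $o(R/C)$.
\end{Proposition}

\begin{proof}
A bad gap has $\lambda-K<C\le b_-$ and $b_+\le B$. Also $2B^3C<K$. By Lemma \ref{lem:fan}, the subtree of each gap under consideration contains a late gap with $s\le2B^3$. These subtrees are disjoint, so by Lemma \ref{lem:budget} there are $O(CRB^9/K)$ of them. Each bad gap has $|I(e)|\le2/(CB)$. The sum is therefore
\[ O(RB^8/K)=O(Rk^{-1/9}\log^{24}k)=o(R/C).\qedhere \]
\end{proof}

\subsection{Large prime factors}

When $p(e)$ is close to $\sqrt k$, late gaps alone are too cheap to give a contradiction. We use in addition that many colours meet the obstruction at the same place, and that each of them needs its own vertex to get around it.

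Fix $Y$ with $2B^2\le Y\le\sqrt N$, and put $\delta=YB/K$. Note that $B\delta=o(1)$. In this subsection we consider the bad gaps with $Y<p(e)\le2Y$.

\begin{Definition}
A \emph{ghost} is a pair $(e,r/p)$, where $e$ is such a bad gap, $p=p(e)$, and $r$ is an integer such that $r/p$ lies in the interior of $I(e)$.
\end{Definition}

Since $p|I(e)|\ge p/B^2>2$, each gap $e$ has at least $p|I(e)|/2$ ghosts. If $G$ denotes the number of all ghosts, then
\begin{equation}\label{eq:G}
\sum_{\substack{e\ \mathrm{bad}\\ Y<p(e)\le2Y}}|I(e)|\le\frac{2G}Y .
\end{equation}

Let $(e,r/p)$ be a ghost, and let $(m,n)$ be the coordinates of $r/p$ in $I(e)$. The vector $m\hat u_1+n\hat u_2$ has second entry $p$. Its determinant with $\hat u_1$ is $\pm n\lambda$, which is divisible by $p$, and $p\nmid b_1$. Hence
\begin{equation}\label{eq:ghost}
m\hat u_1+n\hat u_2=p\,(w,1)\qquad\text{for an integer } w\in[-K,R+K].
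\end{equation}
We call $w$ the \emph{site} of the ghost.

Let $I_0=I(e)\supset I_1\supset\dots\supset I_\ell$ be the successive halves which contain $r/p$ in their interior, so that $r/p$ is the mediant of $I_\ell$. Let $s_i$ be the sum of the denominators of $I_i$. Thus $s_0<\dots<s_\ell=p$. Let $e_0=e,e_1,\dots$ be the gaps of the block with $I(e_i)=I_i$. This \emph{path} continues until it reaches $e_\ell$ or an empty gap.

As $Cp<K$, Lemma \ref{lem:exact} applies along the path until a late gap is met. A late gap must be met, since otherwise the apex of $e_\ell$ would have the non-primitive vector \eqref{eq:ghost}. Let $e_{i_*}$ be the first one. For $i\le i_*$, the gap $e_i$ has label $\lambda(e)$ and the same denominators as $I_i$. Moreover, \eqref{eq:ghost} holds for $e_i$ with the coordinates of $r/p$ in $I_i$. We define the \emph{costs}
\[ \gamma_i=\kappa(e_i)\,(p/s_i)^2\ \ge\ \kappa(e_i). \]
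They vanish for $i<i_*$.

The ghost is \emph{balanced} if the ratio of the larger to the smaller denominator of each $I_i$ is at most $B$. In that case
\begin{equation}\label{eq:balanced}
|I_i|\le4B/s_i^2\qquad(0\le i\le\ell).
\end{equation}
The following lemma says that a path of small cost ends close to the site.

\begin{Lemma}\label{lem:track}
Consider a balanced ghost, and let $j\le\ell+1$ be such that $e_0,\dots,e_{j-1}$ exist and $\gamma_0+\dots+\gamma_{j-1}\le\delta$.
\begin{enumerate}
\item[(a)] If $j\le\ell$, then $e_j$ exists, and its denominators differ from those of $I_j$ by factors between $\exp(-2\delta)$ and $\exp(2\delta)$.
\item[(b)] If $j=\ell+1$, then $e_\ell$ has an apex $u=a/b$, and
\[ |\log(b/p)|\le2\delta,\qquad |u-w|\le T:=16KB\delta/p^2 .\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The gaps $e_i$ with $i<j$ have penalty at most $\delta<1$, so they are not empty. We may assume that $j>i_*$. Write $\tau_i^-=\max(0,-\tau(e_i))$.

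\smallskip
\emph{Denominators.} We show by induction on $i<j$ that the gap $e_i$ satisfies
\begin{equation}\label{eq:step}
|\log(b/s)|\le2\kappa(e_i).
\end{equation}
Each new denominator is $b/s$ times the sum of two earlier ones. So \eqref{eq:step} for all indices below $i$ implies (a) for $e_i$, and \eqref{eq:step} for all indices up to $\ell$ implies the first claim in (b).

For $i<i_*$ there is nothing to prove. Let $i\ge i_*$, and assume \eqref{eq:step} for the smaller indices. If $e_h$ is late and $h\le i$, then (a) and \eqref{eq:balanced} give
\[ \tau_h^-=\frac{K\kappa(e_h)}{b_1b_2}\le\frac{8KB\kappa(e_h)}{s_h^2}=\frac{8KB\gamma_h}{p^2}, \]
where $b_1,b_2$ are the denominators of $e_h$. Further, $\kappa(e_{i_*})\ge1/(2p)$ by \eqref{eq:late}, and so
\[ \sigma(e_{i_*})\le\frac{4CB}{s_{i_*}^2}\le\frac{8CB\gamma_{i_*}}p\le\frac{8KB\gamma_{i_*}}{p^2}. \]
Adding these estimates, we get
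\begin{equation}\label{eq:T}
\sigma(e_{i_*})+\sum_{h=i_*}^{i}\tau_h^-\le T .
\end{equation}
By \eqref{eq:slack} it follows that $\sigma(e_i)\le T$.

If $e_i$ is not early, then $\log(b/s)=-\log(1-\kappa(e_i))\le2\kappa(e_i)$. Suppose that $e_i$ is early. If $b-b_+<b_-/2$, then $s-b>b_-/2$. Since $s\le2p$, this gives
\[ \sigma(e_i)\ge\tau(e_i)>\frac K{2bb_+}\ge\frac K{8p^2}>T, \]
where the last step uses $B\delta=o(1)$. This is a contradiction, so $b-b_+\ge b_-/2$. Then $\kappa(e_i)\ge(s-b)/(2b_+)\ge\frac12\log(s/b)$, and \eqref{eq:step} is proved.

\smallskip
\emph{Position.} Now let $j=\ell+1$. For $i_*\le i\le\ell$, write $e_i=(u_1,u_2)$, let $(m,n)$ be the coordinates of $r/p$ in $I_i$, and put
\[ \beta=mb_1+nb_2,\qquad J_i=\Big[u_1+\frac{Kn}{b_1\beta},\ u_2-\frac{Km}{b_2\beta}\Big]. \]
This interval has length $\sigma(e_i)$. Define $J_{\ell+1}$ by the same formula, using the left child of $e_\ell$ and $(m,n)=(0,1)$. Its right endpoint is the apex $u$ of $e_\ell$. For $i=i_*$, equation \eqref{eq:ghost} gives
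\[ w=u_1+\frac{\lambda n}{b_1\beta}=u_2-\frac{\lambda m}{b_2\beta}, \]
and so $w\in J_{i_*}$.

We claim that $J_{i+1}$ lies in the closed $\tau_i^-$-neighbourhood of $J_i$. By symmetry we may assume that $m\ge n$, so that we pass to the left child. Then $\beta$ is replaced by $\beta'=(m-n)b_1+nb=\beta+n(b-s)$. The left endpoint moves by
\[ \frac{Kn}{b_1}\Big(\frac1{\beta'}-\frac1\beta\Big)=\vartheta\,\tau(e_i),\qquad\text{where}\quad\vartheta=\frac{nb_2}\beta\cdot\frac{nb}{\beta'}\in[0,1]. \]
This is at least $-\tau_i^-$. By \eqref{eq:slack}, the new length is at most $\sigma(e_i)-\tau(e_i)$. So the right endpoint moves to the right by at most $(\vartheta-1)\tau(e_i)\le\tau_i^-$. This proves the claim, and \eqref{eq:T} now gives $|u-w|\le T$.
\end{proof}

\begin{Proposition}\label{prop:large}
We have $G/Y\ll R/(C\log^2k)$.
\end{Proposition}

\begin{proof}
We divide the ghosts into four classes, and bound the size of each by $O(YR/(C\log^2k))$. Note that a gap $f$ lies in the subtree of at most one bad gap, which determines $p$. So at most $1+2Y|I(f)|$ ghosts have $f$ on their path.

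\smallskip
\emph{Class 1: ghosts that are not balanced.} We use the usual count of fractions with a large partial quotient. Some $I_i$ has an endpoint $a/d$, with $d<p$, such that $|r/p-a/d|<1/(Bd^2)$. Thus $0<|rd-ap|<p/(Bd)$. The numbers $d$ and $rd-ap$ determine $r$ modulo $p$. So for each $p$ there are at most
\[ \sum_{d<p}\frac{2p}{Bd}\ll\frac{Y\log k}B \]
possible values of $r$. A ghost is determined by its block and by $r/p$. There are $M$ blocks and fewer than $C$ primes, so this class has size $O(CRY\log k/B)=O(YR/(C\log^2k))$.

\smallskip
\emph{Class 2: balanced ghosts with $s_{i_*}\le\sqrt{YB}$.} Let $f=e_{i_*}$, so that $s(f)=s_{i_*}$. By \eqref{eq:balanced} and \eqref{eq:late}, the number of ghosts with $f$ on their path is at most
\[ \frac{9YB}{s(f)^2}\le18YB\,\frac{\kappa(f)}{s(f)} .\]
By Lemma \ref{lem:budget}, this class has size $O(YB\cdot CR\sqrt{YB}/K)=O(YRk^{-1/2})$.

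\smallskip
\emph{Class 3: the remaining ghosts whose path has total cost greater than $\delta$.} For such a ghost, let $j$ be the first index with $\gamma_0+\dots+\gamma_j>\delta$. For $i_*\le i\le j$, Lemma \ref{lem:track}\,(a) gives $s(e_i)\le2s_i\le4Y$. Hence
\[ \delta<\sum_{i=i_*}^{j}\kappa(e_i)\Big(\frac{4Y}{s(e_i)}\Big)^2 .\]
These indices satisfy $s_i>\sqrt{YB}$. By \eqref{eq:balanced}, each of the gaps $e_i$ therefore lies on the paths of at most $9$ ghosts. Summing over the class and using Lemma \ref{lem:budget}, we see that its size is
\[ \ll\frac{Y^2}\delta\cdot\frac{CR\log k}K=\frac{YCR\log k}B=\frac{YR}{C\log^2k}. \]

\smallskip
\emph{Class 4: all other ghosts.} Their paths have total cost at most $\delta$. So they contain no empty gap, and Lemma \ref{lem:track}\,(b) assigns a fraction $u=a/b$ to each of these ghosts.

Different ghosts receive different fractions. Indeed, $u$ has only one colour, so it is an inner element of only one block. In this block it is the apex of only one gap $f$, and $r/p$ is the mediant of $I(f)$.

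Fix the prime $p$ and the site $w$. If there is a ghost of this class with prime $p$, then $\delta\ge\kappa(e_{i_*})\ge1/(2p)$. So at most $5\delta p+1\le7\delta p$ integers $b$ satisfy $|\log(b/p)|\le2\delta$. For each of them we have $1<b\le2p$, and the numerator satisfies $0<|a-wb|\le Tb$. This leaves at most $4Tp$ values of $a$. Altogether there are $O(\delta Tp^2)=O(KB\delta^2)$ possible fractions $u$.

There are fewer than $C$ primes and at most $2R$ sites. So this class has size
\[ \ll CRKB\delta^2=YR\cdot\frac{CB^3Y}K\ll YR\,k^{-1/9}\log^9k\ll\frac{YR}{C\log^2k}.\qedhere \]
\end{proof}

We can now finish the proof. The primes in $(2B^2,\sqrt N]$ are covered by $O(\log k)$ intervals $(Y,2Y]$ with $2B^2\le Y\le\sqrt N$. By \eqref{eq:G} and Proposition \ref{prop:large}, the bad gaps with $p(e)>2B^2$ contribute $O(R/(C\log k))$ to $\sum|I(e)|$. Together with Proposition \ref{prop:small}, this gives
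\[ \sum_{e\ \mathrm{bad}}|I(e)|=o(R/C), \]
which contradicts Proposition \ref{prop:many}. Theorem \ref{thm:main} follows. \qed

\section{A worked example}\label{sec:example}

We illustrate the competition between colours which is used for Class 4 above. Take $k=34$, so that $K=35=5\cdot7$ and $P(k)=37$. This value is far too small for Theorem \ref{thm:main}, but the mechanism is already visible.

Suppose that we try to save colours by colouring the integers periodically modulo $35$. Then all blocks have length $35$. Consider the block from $0$ to $35$. If no gap with $s\le4$ is late, then Lemma \ref{lem:exact} shows that its elements with denominator at most $4$ are
\[ 0,\quad\frac{35}4,\quad\frac{35}3,\quad\frac{35}2,\quad\frac{70}3,\quad\frac{105}4,\quad35 .\]
Their labels form $35$ times a Conway-Coxeter frieze. The pattern cannot continue in the gap $(35/3,35/2)$, because $(35,3)+(35,2)=5\cdot(14,1)$ is not primitive. So this gap is late, and the site of the obstruction is $w=14$.

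Under the same assumption, three other colours meet the obstruction at the same site. The smallest penalty, $\kappa=1/6$, is attained by an apex $a/6$. The table lists the numerators $a$ which are prime to $6$ and keep both new labels at least $35$.
\[
\begin{array}{c|c|c|l}
\text{ends of the block} & r/p & \text{late gap} & \text{possible } a\\ \hline
7,\ 42 & 1/5 & (7,\ 63/4) & 77,\ 79,\ 83,\ 85\\
0,\ 35 & 2/5 & (35/3,\ 35/2) & 83,\ 85\\
-7,\ 28 & 3/5 & (21/2,\ 49/3) & 83,\ 85\\
-14,\ 21 & 4/5 & (49/4,\ 21) & 83,\ 85,\ 89,\ 91
\end{array}
\]
Each of the four colours could use $83/6$ or $85/6$, at distance $1/6$ from the site, but at most two of them can do so at once. The others must move at least $5/6$ away from the site, or accept a larger denominator. For a large prime $p$, up to $p-1$ colours compete at each site in this way. Lemma \ref{lem:track} turns their displacement into a penalty, which exceeds what Lemma \ref{lem:budget} allows.

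\end{document}
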